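# Schoenberg correspondence and the classification of multi-faced independences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schürmann and Voß proved Schoenberg correspondence on dual semigroups for Muraki's five independences. Gerhold extended it to multi-faced independences, assuming positivity. We determine exactly which multi-faced independences, given by normalised calculation rules for mixed moments, satisfy Schoenberg correspondence. They are precisely the positive ones, and we list and construct all of them, for any number of faces and with no symmetry assumption. In particular, the four exceptional two-faced products of Gerhold and Varšo are positive and satisfy Schoenberg correspondence.

## 1. Setting and results

### 1.1 Definitions

Algebras are complex and not necessarily unital, and $\sqcup$ is the free product. Fix a set $F$ of $m$ *faces*. An *$m$-faced algebra* is an algebra $A=\bigsqcup_{f\in F}A^f$. Morphisms and involutions preserve faces, and $(A_1\sqcup A_2)^f=A_1^f\sqcup A_2^f$.

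A *universal product* [MS] assigns to linear functionals $\varphi_i$ on $m$-faced algebras $A_i$ a functional $\varphi_1\odot\varphi_2$ on $A_1\sqcup A_2$. It is associative, restricts to $\varphi_i$ on $A_i$, and satisfies
$$(\varphi_1\circ j_1)\odot(\varphi_2\circ j_2)=(\varphi_1\odot\varphi_2)\circ(j_1\sqcup j_2)$$
for all morphisms $j_1,j_2$.

A functional on a $*$-algebra is a *state* if its unital extension to the unitisation is positive. A functional $\psi$ is *conditionally positive* if it is hermitian and $\psi(u^*u)\ge0$ for all $u$. The product $\odot$ is *positive* if products of states are states.

A *dual semigroup* is an $m$-faced $*$-algebra $B$ with a coassociative $*$-morphism $\Delta:B\to B\sqcup B$ whose counit is $0$. It carries the convolution $\varphi_1\star\varphi_2=(\varphi_1\odot\varphi_2)\circ\Delta$ and the convolution exponential $\exp_\star$ of [SV, G], recalled in (6) below. *Schoenberg correspondence* holds on $B$ if, for every functional $\psi$,
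$$\exp_\star(t\psi)\text{ is a state for all }t\ge0\iff\psi\text{ is conditionally positive.}$$

A *word* $w=i_1^{f_1}\cdots i_n^{f_n}$ is a sequence of letters, each consisting of a *label* $i_j$ from a finite totally ordered set and a face $f_j$. Let $\ker w$ be the partition of $\{1,\dots,n\}$ by labels. We call $\odot$ *regular* if it has the following two properties.

**(O)** There are constants $\mu(w,\pi)$ such that, for all $u_j\in A_{i_j}^{f_j}$,
$$\Big(\bigodot_i\varphi_i\Big)(u_1\cdots u_n)=\sum_{\pi\le\ker w}\mu(w,\pi)\prod_{\beta\in\pi}\varphi_{i(\beta)}(u_\beta).$$
Here $i(\beta)$ is the label of $\beta$, and $u_\beta$ is the product of the $u_j$, $j\in\beta$, in increasing order.

**(N)** $(\varphi_1\odot\varphi_2)(u_1u_2)=(\varphi_1\odot\varphi_2)(u_2u_1)=\varphi_1(u_1)\varphi_2(u_2)$ for all $u_i\in A_i$.

Condition (O) says that $\odot$ is a calculation rule for mixed moments in the sense of Speicher [Sp]. Condition (N) is axiom (A4) of [SV]. Neither involves positivity.

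Taking the $u_j$ to be free generators shows that the constants $\mu$ are unique. Put $\alpha(w)=\mu(w,\ker w)$. For a letter $p=i^f$ with $i\in\{1,2\}$, put $\bar p=(3-i)^f$. Define the $2m\times2m$ matrix
$$G(p,q)=\alpha(\bar p\,p\,q\,\bar q).$$

### 1.2 Previous results

For $m=1$ the positive products are the tensor, free, Boolean, monotone and antimonotone products (Muraki [M1, M2]). Schürmann and Voß [SV] proved Schoenberg correspondence for these on all dual semigroups. For general $m$ the following two results are known, and they are the only external theorems used to prove our main result.

**Theorem A** (Manzel–Schürmann [MS]; see also [GV, §3]). *Every positive universal product satisfies (O).*

**Theorem B** (Gerhold [G]). *For every positive universal product, Schoenberg correspondence holds on all dual semigroups.*

Theorem B leaves open which products it applies to, and whether its hypothesis is necessary. Gerhold, Hasebe and Ulrich [GHU] classified the products obtained by lifting operators to the tensor product or to the free product of Hilbert spaces. Gerhold and Varšo [GV] showed that a positive *symmetric two-faced* product is either one of those or one of four *exceptional* products. They left the positivity of these four open, so Theorem B could not be applied to them, as discussed in [G, §1]. To my knowledge, no complete classification was known for any $m\ge2$.

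### 1.3 The new result

Let $\mathbb T$ be the unit circle. A **datum** $D$ consists of a nonempty finite set $C$ of *colours*, each declared *commutative* or *planar*, together with the following for each face $f$: a colour $c(f)$, a *side* (left or right) if $c(f)$ is planar, and a pair $(\gamma_f,\delta_f)$ of one of these types.

| Type of $f$ | Parameters | Requirement |
|---|---|---|
| Boolean | $\gamma_f=\delta_f=0$ | none |
| tensor | $\gamma_f=\delta_f\in\mathbb T$ | $c(f)$ commutative |
| free | $\gamma_f,\delta_f\in\mathbb T$ | $c(f)$ planar |
| monotone | $\gamma_f\in\mathbb T,\ \delta_f=0$ | $C$ is a single commutative colour |
| antimonotone | $\gamma_f=0,\ \delta_f\in\mathbb T$ | $C$ is a single commutative colour |

If $|C|\ge2$, we also require that there be constants $\theta_{c,s}\in\mathbb T$ with
$$\gamma_f=\theta_{c,s}\,\delta_f\quad\text{for all free faces of colour $c$ and side $s$.}\tag{1}$$
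In Section 2 we construct a universal product $\odot_D$ from each datum.

**Main Theorem.** *For every $m\geq 1$ and every $m$-faced universal product $\odot$, the following are equivalent.*

- **(a)** *$\odot$ is regular, and Schoenberg correspondence holds on all dual semigroups.*
- **(b)** *$\odot$ is regular, and $\exp_\star\psi$ is a state for every conditionally positive $\psi$ on each of the finitely generated test groups of Section 4.*
- **(c)** *$\odot$ is positive.*
- **(d)** *$\odot=\odot_D$ for some datum $D$.*

*Two such products coincide if and only if they have the same matrix $G$.*

The matrix of $\odot_D$ is explicit. Take an orthonormal family with one vector $\varepsilon_c$ for each commutative colour and two vectors $\varepsilon_c,\varepsilon_c'$ for each planar colour. Then $G(p,q)=\langle e_p,e_q\rangle$, where, with $c=c(f)$,
$$(e_{2^f},e_{1^f})=\begin{cases}(\gamma_f\varepsilon_c,\ \delta_f\varepsilon_c)&c\text{ commutative},\\(\gamma_f\varepsilon_c,\ \delta_f\varepsilon_c')&f\text{ left},\\(\gamma_f\varepsilon_c',\ \delta_f\varepsilon_c)&f\text{ right}.\end{cases}\tag{2}$$
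Inner products are linear in the second variable.

**Corollary.** *The four exceptional products of [GV] are positive, and Schoenberg correspondence holds for them on all dual semigroups. Together with the products of [GHU], they exhaust the positive two-faced products, symmetric or not.*

For $m=1$ the theorem reduces to the results of Muraki and of Schürmann and Voß. Data with one colour give the products of [GHU]. What is new is the construction with several colours, the completeness of the list, and the converse to Theorem B. Gerhold's theorem also covers products of tuples of states, which are not classified here.

## 2. Construction of the products

Fix a datum $D$ and a finite totally ordered set $I$ of labels.

### 2.1 Shapes

We define lists and composites recursively. For a colour $c$, a *$c$-list* is a finite, possibly empty, list with the following properties.

- Each entry is a label or a composite of a colour other than $c$.
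- At most one entry is a composite.
- If $c$ is planar, the list is ordered and no two neighbouring entries are the same label.
- If $c$ is commutative, the list is unordered and no label occurs twice as an entry.

A *composite of colour $c$* is a $c$-list of length $k\ge2$, written $[\ell_1,\dots,\ell_k]_c$. A *shape* is $\emptyset$, a label, or a composite. Its *leaves* are the occurrences of labels in it, at any depth.

For each fixed $c$, shapes correspond bijectively to $c$-lists. The shape $\emptyset$ is the empty list, and a label or a composite of another colour is a list of length one.

When working with a face $f$, we read every shape as a $c(f)$-list. If $c(f)$ is planar, the *active entry* is the first entry for left $f$ and the last entry for right $f$. A shape $r$ is *$(f,i)$-open* if the label $i$ is not one of its entries (commutative case), or is not its active entry (planar case). Then $i\cdot_f r$ denotes the list obtained by adding $i$, at the active end in the planar case. Every shape is either $(f,i)$-open or equal to $i\cdot_f r$ for a unique $(f,i)$-open $r$.

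### 2.2 The representation

A *pointed module* over $A$ is an $A$-module $V$ with a vector space decomposition $V=\mathbb C\Omega\oplus V^\circ$. Its functional sends $u$ to the $\Omega$-coefficient of $u\Omega$. Let $P_\Omega$ be the projection onto $\mathbb C\Omega$. Following [GHU], for $\eta\in\mathbb T\cup\{0\}$ and $T\in\operatorname{End}V$ put
$$U_\eta=|\eta|P_\Omega+\eta(1-P_\Omega),\qquad T_\eta=U_\eta TU_{\bar\eta}.$$
The map $T\mapsto T_\eta$ is a conjugation or zero, so it is a homomorphism.

Given pointed modules $V_i$ over $A_i$, $i\in I$, put
$$V(t)=\bigotimes_{\text{leaves $i$ of }t}V_i^\circ,\qquad V(\emptyset)=\mathbb C\Omega,\qquad X=\bigoplus_{\text{shapes }t}V(t).$$
Let $X^\circ$ be the sum over the nonempty shapes. For each $f$ and $i$, the identification $V(r)\oplus V(i\cdot_f r)=V_i\otimes V(r)$ gives
$$X=\bigoplus_{r\ (f,i)\text{-open}}V_i\otimes V(r).$$
Define a homomorphism $\lambda_i^f:\operatorname{End}V_i\to\operatorname{End}X$ by
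$$\lambda_i^f(T)=\bigoplus_r T_{\eta(f,i,r)}\otimes\mathrm{id}.$$
Here $\eta(f,i,\emptyset)=1$, and for $r\ne\emptyset$ the value $\eta(f,i,r)$ depends on the type of $f$:

- Boolean or tensor: $\gamma_f$.
- Monotone: $\gamma_f$ if all labels of $r$ are less than $i$, and $0$ otherwise.
- Antimonotone: $\delta_f$ if all labels of $r$ are greater than $i$, and $0$ otherwise.
- Free: $\gamma_f$ if the active entry of $r$ is a label less than $i$, and $\delta_f$ otherwise.

Let $A_i^f$ act on $X$ through $\lambda_i^f$. The algebras $A_i^f$ freely generate $\bigsqcup_iA_i$, so $X$ is a pointed module over $\bigsqcup_iA_i$.

**Proposition 1.** *The functional of $X$ depends only on the functionals $\varphi_i$ of the $V_i$. For $I=\{1,2\}$ it defines a positive universal product $\odot_D$, which satisfies (N) and has the matrix given by (2).*

**Proof.** *Independence of the modules.* A module map preserving $\Omega$ and the chosen complement commutes with all $U_\eta$. A family of such maps $V_i\to V_i'$ therefore induces such a map $X\to X'$, and then $X$ and $X'$ have the same functional.

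Regard the unitisation of $A_i$ as the pointed module $\mathbb C1\oplus\ker\tilde\varphi_i$, where $\tilde\varphi_i$ is the unital extension. The map $u\mapsto u\Omega$ sends it to any pointed module with functional $\varphi_i$, and is of the kind just described. This proves the first assertion. Compatibility with morphisms follows by pulling back modules.

*Restriction and (N).* The subspace $V_i\subset X$ is an $A_i$-submodule with its original action, which gives the restriction property. For $u_2\in A_2$ we have $u_2\Omega\in\varphi_2(u_2)\Omega+V_2^\circ$, and operators from $A_1$ never remove a leaf labelled $2$. Together with the same argument for the opposite order, this gives (N).

*Positivity.* For states, take the GNS pre-Hilbert spaces with $V_i^\circ=\Omega^\perp$, and make the spaces $V(t)$ mutually orthogonal. Each $\lambda_i^f$ then preserves adjoints. So the functional of $X$ is a vector state of a $*$-representation.

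*Associativity.* Partition $I$ into intervals $J$. Let $X_J$ be the module built from $(V_i)_{i\in J}$, and let $\tilde X$ be the module built from the ordered family $(X_J)_J$. It suffices to show that $X$ and $\tilde X$ have the same functional.

Call a nonempty shape *$J$-pure* if all its leaves lie in $J$, and *mixed* if it is not pure for any $J$. We define the *coarsening* $\hat t$ of a shape $t$. It is a shape whose labels are the intervals, with each leaf $J$ decorated by a $J$-pure shape.

The empty shape coarsens to itself. A $J$-pure shape becomes a single leaf $J$ decorated by that shape. For a mixed composite of colour $c$, we use the following rule.

> For each $J$, group the $J$-pure entries: all together if $c$ is commutative, and in maximal consecutive runs if $c$ is planar. Replace each group by a leaf $J$, decorated by that group read as a $c$-list. Replace the mixed entry, if there is one, by its coarsening.

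The result is a valid shape. For any $c$ and any $t$, the same rule produces the $c$-list of $\hat t$ from the $c$-list of $t$.

We recover $t$ by substituting the decorations and dissolving each bracket that lies directly inside a bracket of the same colour. Hence regrouping tensor factors identifies $X$ with a subspace of $\tilde X$, respecting $\Omega$ and the complements.

Fix $f$, a label $i\in J$, and an $(f,i)$-open shape $r$. Split the list $r$ into two lists $r'$ and $r''$. In the commutative case $r'$ consists of all $J$-pure entries. In the planar case it is the maximal run of $J$-pure entries at the active end. It may be empty, and $r''$ is the rest.

Then $r'$ is $(f,i)$-open and $\widehat{r''}$ is $(f,J)$-open. The coarsening of $i\cdot_f r$ is $J\cdot_f\widehat{r''}$, with the new leaf decorated by $i\cdot_f r'$. The coarsening of $r$ is the same shape with decoration $r'$, or is $\widehat{r''}$ if $r'=\emptyset$. So inside $\tilde X$ we have
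$$V_i\otimes V(r)=\big(V_i\otimes V(r')\big)\otimes V(r''),\qquad V_i\otimes V(r')\subset X_J.$$
If $r'\ne\emptyset$, then $V_i\otimes V(r')$ lies in $X_J^\circ$, where $U_\eta$ is the scalar $\eta$. It follows that $\lambda_J^f(\lambda_i^f(T))$ preserves $V_i\otimes V(r)$ and acts there as $T_{\tilde\eta(f,i,r)}\otimes\mathrm{id}$, where
$$\tilde\eta(f,i,r)=\begin{cases}\eta(f,J,\widehat{r''})&r'=\emptyset,\\ |\eta(f,J,\widehat{r''})|\;\eta(f,i,r')&r'\ne\emptyset.\end{cases}$$

We compare $\tilde\eta$ with $\eta$. They agree for $r=\emptyset$, and for Boolean and tensor faces.

For a monotone face, shapes are just subsets of $I$. All labels of $r$ are less than $i$ exactly when all labels of $r'$ are less than $i$ and all labels of $\widehat{r''}$ are less than $J$. So $\tilde\eta=\eta$. The antimonotone case is the same.

For a free face, let $\ell$ be the active entry of $r$. If $\ell$ is $J$-pure, it is also the active entry of $r'$, so $\tilde\eta=\eta$. If $\ell$ is mixed, both values are $\delta_f$. If $\ell$ is $J'$-pure with $J'\ne J$, then $\tilde\eta$ is $\gamma_f$ for $J'<J$ and $\delta_f$ for $J'>J$.

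The only possible discrepancy is therefore when $\ell$ is a $J'$-pure *composite* and $J'$ precedes the interval containing $i$. Call such a pair $(i,\ell)$ *critical*. It can occur only if $|C|\ge2$. Then (1) gives $\tilde\eta=\gamma_f=\theta_{c,s}\,\eta$, where $c$ and $s$ are the colour and side of $f$.

We remove the discrepancy by a conjugation. For a shape $t$, let $\Gamma(t)\in\mathbb T$ be the following product over all planar brackets of $t$, at all depths. A bracket of colour $c$ with a composite entry $\ell$ contributes $\theta_{c,s}$ for each side $s$ on which $\ell$ has an immediate neighbour $i$ with $(i,\ell)$ critical.

Passing from $r$ to $i\cdot_f r$ changes nothing inside the entries of $r$. In the planar case it creates only one new pair of neighbours, namely $i$ and the active entry. Hence in all cases
$$\tilde\eta(f,i,r)=\frac{\Gamma(i\cdot_f r)}{\Gamma(r)}\,\eta(f,i,r).$$
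Let $\Gamma$ act on $V(t)$ by the scalar $\Gamma(t)$. The last identity says that
$$\lambda_J^f(\lambda_i^f(T))|_X=\Gamma\lambda_i^f(T)\Gamma^{-1}.$$
Since $\Gamma$ fixes $\Omega$ and preserves $X^\circ$, the two functionals agree. This proves associativity.

*The matrix.* By Theorem A, $\odot_D$ satisfies (O). Take $V_1=V_2=\mathbb C\Omega\oplus\mathbb C\xi$. In each face of each algebra take an element acting by $\Omega\mapsto\xi\mapsto0$. For $q=i^f$, let $e_q$ be the result of applying to $\Omega$ first the element indexed by $\bar q$ and then the one indexed by $q$.

All first moments vanish, so (O) gives $\langle e_p,e_q\rangle=G(p,q)$. By construction, $e_{2^f}$ is $\gamma_f$ times the standard unit vector of $V(2\cdot_f1)$, and $e_{1^f}$ is $\delta_f$ times that of $V(1\cdot_f2)$. This is (2). ∎

## 3. Relations between the coefficients

In this section $\odot$ satisfies (O). Let $\varphi_1\boxdot\cdots\boxdot\varphi_k$ be the coefficient of $t_1\cdots t_k$ in $(t_1\varphi_1)\odot\cdots\odot(t_k\varphi_k)$. On a monomial with word $w$ it vanishes unless all $k$ labels occur. In that case
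$$(\varphi_1\boxdot\cdots\boxdot\varphi_k)(u_1\cdots u_n)=\alpha(w)\prod_{\beta\in\ker w}\varphi_{i(\beta)}(u_\beta).\tag{3}$$

**Lemma 2.** *If $v$ arises from $w$ by a nondecreasing map of labels, then*
$$\alpha(w)=\sum_{\ker w\le\sigma\le\ker v}\mu(v,\sigma)\prod_{S\in\sigma}\alpha(w|_S).\tag{4}$$
*Consequently $\alpha$ determines $\odot$.*

**Proof.** Use associativity to multiply first those functionals whose labels become equal in $v$. Expand the outer product by (O), and take the part that is linear in every $\varphi_i$. In the term indexed by $\sigma$, the degree in $\varphi_i$ is at least the number of blocks of $\sigma$ in which the label $i$ occurs. So only $\sigma\ge\ker w$ contributes, and (3) gives (4).

Given $v$ and $\pi\le\ker v$, there is such a word $w$ with $\ker w=\pi$. Words with one label have $\alpha=1$, so the term $\sigma=\pi$ in (4) is $\mu(v,\pi)$. Downward induction on $\pi$ now determines $\mu$ from $\alpha$. ∎

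Let $x,y$ be labels of $w$ that are *consecutive* in the order of its labels. Write $w|xy$ for the subword with these two labels, and $w/xy$ for the word in which they are identified. Write $w^{\leftrightarrow}$ for the same word with the order of $x$ and $y$ reversed. Then the following rules hold.

- **Doubling.** Repeating a letter in place does not change $\alpha$.
- **Merging.** If $x^f$ and $y^f$ are neighbouring letters of $w$ for some $f$, then $\alpha(w)=\alpha(w/xy)\,\alpha(w|xy)$.
- **Exchange.** In all cases, $\alpha(w)-\alpha(w^{\leftrightarrow})=\alpha(w/xy)\big(\alpha(w|xy)-\alpha(w^{\leftrightarrow}|xy)\big)$.

To see this, note that two neighbouring elements with the same label and face can be multiplied into one. By uniqueness of the constants, this gives doubling. It also shows that $\mu(v,\pi)=0$ whenever $\pi$ separates two neighbouring equal letters of $v$.

For $v=w/xy$, equation (4) reads
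$$\alpha(w)=\alpha(w/xy)\,\alpha(w|xy)+\mu(w/xy,\ker w).\tag{5}$$
The last term vanishes under the hypothesis of merging. It is the same for $w$ and $w^{\leftrightarrow}$, which gives exchange.

Doubling and merging appear in [GV] for positive products and go back to Speicher's method [Sp]. Exchange is related to the cumulant Lie bracket of [MS]. It is the rule that lets us treat non-symmetric products.

We also need the following property, which is immediate from (N). A *run* is a maximal stretch of letters with the same label.

**(F)** $\alpha(w)=1$ whenever $w$ consists of two runs.

Under (F) there is a fourth rule.

- **Appending.** Adding, at either end of a word, a letter with a new label and with the face of its neighbour does not change $\alpha$. The position of the new label in the order is irrelevant.

Indeed, exchange and (F) allow the new label to move freely in the order. Move it next to the label of its neighbour, merge, and use (F) and doubling.

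## 4. Consequences of Schoenberg correspondence

In [SV, G], $\exp_\star\psi$ is defined through a bialgebra structure on the symmetric algebra $S(B)$. Its convolution $*$ satisfies $S(\varphi_1\star\varphi_2)=S(\varphi_1)*S(\varphi_2)$, where $S(\varphi)$ is the character extending $\varphi$. One exponentiates $\frac{d}{dt}S(t\psi)|_{t=0}$ with respect to $*$ and restricts to $B$. Differentiating $S(t_1\psi)*\cdots*S(t_k\psi)$ in each variable gives
$$\exp_\star\psi=\sum_{k\ge1}\frac1{k!}\,\psi^{\boxdot k}\circ\Delta_k,\tag{6}$$
where $\Delta_k:B\to B^{\sqcup k}$ is the iterated comultiplication.

**Test groups.** Take finitely many *primitive* symbols $u$, each assigned to a face. For each pair $u,v$ in the same face, add two symbols $u\prec v$ and $u\succ v$ in that face. Let $B$ be the free non-unital $*$-algebra on all these symbols. Put $\Delta u=u^{(1)}+u^{(2)}$ and
$$\Delta d=d^{(1)}+d^{(2)}+\begin{cases}u^{(1)}v^{(2)}&d=u\prec v,\\u^{(2)}v^{(1)}&d=u\succ v.\end{cases}$$
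This is a dual group, with antipode $u\mapsto-u$ and $d\mapsto uv-d$.

All our functionals $\psi$ vanish on monomials containing an added symbol or its adjoint. In (6) we may therefore replace $\Delta_k(u\prec v)$ by $\sum_{i<j}u^{(i)}v^{(j)}$, and $\Delta_k(u\succ v)$ by $\sum_{i>j}u^{(i)}v^{(j)}$.

**Path states.** Given a word $w$, take primitive symbols $u_1,\dots,u_n$ with its faces. For a block $\beta=\{j_1<\dots<j_r\}$ of $\ker w$, represent $u_{j_s}$ on $\mathbb C^r$ by the matrix unit $E_{s-1,s}$, with indices modulo $r$. Represent all other symbols by $0$. Let $\psi_\beta$ be the state given by the $(0,0)$ entry. For nonempty $S\subset\{1,\dots,n\}$,
$$\psi_\beta(u_S)=1\ \text{ if }S=\beta,\qquad\psi_\beta(u_S)=0\ \text{ otherwise.}\tag{7}$$

We say that $\odot$ satisfies **(H)** if it satisfies (O) and (F), and $\exp_\star\psi$ is a state for every conditionally positive $\psi$ on every test group.

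**Lemma 3.** *Each of (b) and (c) implies (H).*

**Proof.** For (b) this is clear. For (c), Theorems A and B leave only (F) to prove.

Let $w$ have two runs, $\beta$ followed by $\beta'$. Let $\Phi$ be the $\odot$-product of $\psi_\beta$ and $\psi_{\beta'}$, in the order of their labels. By (O) and (7), $\Phi(u_\beta u_{\beta'})=\alpha(w)$. The element $u_{\beta'}$ is represented by $E_{00}$, so the unital extension of $\Phi$ vanishes on $(u_{\beta'}-1)^*(u_{\beta'}-1)$. By Cauchy–Schwarz, $\alpha(w)=\Phi(u_\beta)=1$. ∎

**Lemma 4.** *Under (H), $\alpha(w)$ does not depend on the faces of the first and last letters of $w$, and $G$ is positive semidefinite.*

For positive products the first assertion is due to [GV, §5]. Here it must be derived from convolution exponentials alone.

**Proof.** We treat the last letter; the argument for the first is its mirror image. Let $w$ have $k\ge2$ labels and last letter $x^f$. Let $w'$ be the same word with last letter $x^g$.

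In addition to $u_1,\dots,u_n$, take primitive symbols $\tau$ in face $f$ and $u_n',\tau'$ in face $g$. In the path states, represent $u_n'$ by the same matrix as $u_n$. Let $\chi$ take the value $1$ on $\tau,\tau^*,\tau',\tau'^*$ and $0$ on all other monomials. It is hermitian and vanishes on all products. Therefore
$$\psi=\chi+\sum_{\beta\in\ker w}\psi_\beta$$
is conditionally positive, and $\varphi=\exp_\star\psi$ is a state.

Let $(d,d')$ be either $(u_n,u_n')$ or $(u_n\succ\tau,\ u_n'\succ\tau')$. Expand the four numbers $\varphi(d^*d)$, $\varphi(d^*d')$, $\varphi(d'^*d)$, $\varphi(d'^*d')$ by (6) and (3).

In a nonzero term, each $\tau$-symbol that occurs has a label of its own. It stands at an end of the word and has the face of its neighbour. By appending and (F), every coefficient $\alpha$ that occurs is thus $1$. The values of $\psi$ do not depend on the primes, so the four numbers are equal.

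Hence $\varphi((d-d')^*(d-d'))=0$, and Cauchy–Schwarz gives
$$\varphi\big(u_1\cdots u_{n-1}(d-d')\big)=0.$$

For a total order $o$ on the labels of $w$, let $R(o)=\alpha(w)-\alpha(w')$, computed in that order. Let $\operatorname{rk}_o(x)\in\{1,\dots,k\}$ be the position of $x$. By (6), (7) and appending, the two choices of $(d,d')$ give
$$\sum_oR(o)=0,\qquad\sum_o\operatorname{rk}_o(x)\,R(o)=0.\tag{8}$$
The factor $\operatorname{rk}_o(x)$ counts the ways to insert the label of $\tau$ below $x$.

For $k=2$, (8) forces $R=0$. For $k\ge3$ we use induction on $k$. The right side of the exchange rule involves only words with fewer than $k$ labels, so it is the same for $w$ and $w'$. Thus $R$ is constant, and the first equation in (8) gives $R=0$.

For the second assertion, take primitive symbols $u_f,v_f$ in each face $f$. Let $\psi_1$ be the $(0,0)$ entry of the representation on $\mathbb C^2$ sending every $u_f$ to $E_{10}$ and all other symbols to $0$. Define $\psi_2$ in the same way using the $v_f$. Put
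$$\psi=\psi_1+\psi_2,\qquad d_{1^f}=u_f\prec v_f,\qquad d_{2^f}=v_f\succ u_f.$$
In a nonzero term of $(\exp_\star\psi)(d_p^*d_q)$, the two $u$-letters form one block and the two $v$-letters form another. So $k=2$, and the $u$-letters have label $1$. Hence $(\exp_\star\psi)(d_p^*d_q)=\frac12G(p,q)$, and $G$ is positive semidefinite. ∎

## 5. Classification

Assume (H). Write $G(p,q)=\langle e_p,e_q\rangle$, where the vectors $e_p$ span a Hilbert space $W$. By Lemma 4 and doubling, we may change the end faces of a word, and shorten its first and last runs to single letters, without changing $\alpha$. We do so without further comment.

The splitting argument in the next proof follows the method of [GV].

**Lemma 5.** *For $n\ge2$ and letters $p_j$ with labels in $\{1,2\}$,*
$$\alpha(\bar p_1\,p_1p_2\cdots p_n\,\bar p_n)=\prod_{j=1}^{n-1}\langle e_{p_j},e_{p_{j+1}}\rangle.\tag{9}$$
*Each $e_p$ has norm $0$ or $1$. Two products satisfying (H) with the same $G$ are equal.*

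**Proof.** The case $n=2$ is the definition of $G$. Let $n\ge3$, let $x$ be the label of $p_2$, and let $y$ be the other label. Double $p_2$. Give its second copy, and all later letters labelled $x$, a new label $z$ lying between $x$ and $y$. Merging $x,z$ and using (F) shows that $\alpha$ is unchanged.

The last two letters now have labels $z$ and $y$, and the same face. Merging $z,y$ instead gives
$$\alpha(\bar p_1p_1p_2\bar p_2)\cdot\alpha(\bar p_2p_2\cdots p_n\bar p_n).$$
This proves (9) by induction. Doubling and (9) give $G(p,p)=G(p,p)^2$, which proves the claim about norms.

Every two-label word either has two runs or reduces to the form (9), after doubling a letter if necessary. So $G$ determines $\alpha$ on two-label words.

For a word with $k\ge3$ labels, arrange that its last two letters have different labels $x,y$ and the same face. By exchange, reordering the labels changes $\alpha$ by a quantity determined by words with fewer labels. Make $x,y$ consecutive and merge them. By induction on $k$, $G$ determines $\alpha$. Lemma 2 completes the proof. ∎

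Put $a_f=e_{2^f}$ and $b_f=e_{1^f}$. Let $P_f=|a_f\rangle\langle a_f|$ and $Q_f=|b_f\rangle\langle b_f|$. These are projections of rank at most one.

**Lemma 6.** *For all faces $g,h$ the following hold.*

1. *If $\langle a_g,a_h\rangle\ne\langle b_g,b_h\rangle$, then $P_gP_h+Q_gQ_h=1_W$.*
2. *Any two of the vectors $e_p$ are parallel or orthogonal.*
3. *If $\langle a_g,a_h\rangle=0$, then $\langle b_g,a_h\rangle\,|b_g\rangle\langle a_g|=\langle a_g,b_h\rangle\,|a_h\rangle\langle b_h|$.*
4. *If $\langle b_g,a_g\rangle\ne0$, then $a_g=b_g$.*

**Proof.** We evaluate words with three labels $x,y,z$ in different ways. When $\bar pp$ or $q\bar q$ is placed on two of these labels, the smaller plays the role of $1$ and the larger that of $2$. The letters $p,q$ are arbitrary, so identities between matrix elements give operator identities on $W$.

*Assertion 1.* Consider $\bar pp\,z^gz^h\,q\bar q$, with both $\bar pp$ and $q\bar q$ on the labels $x<y$. Merging $x,y$ gives
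$$\alpha_{x<y<z}=\langle a_g,a_h\rangle\langle e_p,e_q\rangle,\qquad\alpha_{z<x<y}=\langle b_g,b_h\rangle\langle e_p,e_q\rangle.$$
Put $\kappa=\langle a_g,a_h\rangle-\langle b_g,b_h\rangle$. Exchange and (9) give
$$\alpha_{x<y<z}-\alpha_{x<z<y}=\kappa\langle e_p,P_gP_he_q\rangle,\qquad\alpha_{x<z<y}-\alpha_{z<x<y}=\kappa\langle e_p,Q_gQ_he_q\rangle.$$
Adding these, we get $\kappa(1_W-P_gP_h-Q_gQ_h)=0$.

*Assertion 2.* Consider $x^gy^gz^gz^hy^gx^g$ with $x<y<z$. Merging $x,y$, or alternatively $y,z$, gives
$$\langle a_g,a_h\rangle\|a_g\|^2=|\langle a_g,a_h\rangle|^2\langle a_g,a_h\rangle.$$
So $|\langle a_g,a_h\rangle|\in\{0,1\}$. The order $z<y<x$ gives the same for $b_g,b_h$.

For the remaining pairs, consider
$$w=\bar pp\,x^gz^h\,q\bar q,$$
with $\bar pp$ on $\{y,z\}$ and $q\bar q$ on $\{x,y\}$. For $x<y<z$, merging $x,y$, or alternatively $y,z$, gives
$$\langle e_p,b_g\rangle\langle b_g,a_h\rangle\langle b_g,e_q\rangle=\langle e_p,a_h\rangle\langle b_g,a_h\rangle\langle a_h,e_q\rangle.$$
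Thus $\langle b_g,a_h\rangle(Q_g-P_h)=0$, which completes the proof of assertion 2.

*Assertion 3.* For the same $w$, merging $x,y$ and $y,z$ respectively gives
$$\alpha_{y<x<z}=\langle e_p,b_g\rangle\langle b_g,a_h\rangle\langle a_g,e_q\rangle,\tag{10}$$
$$\alpha_{y<z<x}=\langle e_p,a_h\rangle\langle a_g,b_h\rangle\langle b_h,e_q\rangle.$$
By exchange, their difference is a multiple of $\alpha(w/xz)=\langle e_p,P_gP_he_q\rangle$. This vanishes if $\langle a_g,a_h\rangle=0$.

*Assertion 4.* If $g=h$, we can also merge $x,z$ in $w$. This gives
$$\alpha_{y<x<z}=\langle e_p,a_g\rangle\langle a_g,e_q\rangle\langle b_g,a_g\rangle.$$
Take $e_q=a_g$ and compare with (10). If $\langle b_g,a_g\rangle\neq0$, then $\langle e_p,a_g\rangle=\langle e_p,b_g\rangle$ for all $p$. ∎

**Proposition 7.** *Under (H), the vectors $e_p$ have the form (2) for some datum.*

**Proof.** If $W=0$, all faces are Boolean. If $W=\mathbb C\varepsilon$ with $\|\varepsilon\|=1$, write $a_f=\gamma_f\varepsilon$ and $b_f=\delta_f\varepsilon$. The coefficients lie in $\mathbb T\cup\{0\}$. By Lemma 6(4), they are equal whenever both are nonzero. This is a datum with a single commutative colour.

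Now let $\dim W\ge2$. If exactly one of $a_g,b_g$ were zero, Lemma 6(1) with $h=g$ would give $1_W$ rank one. So for each face either $a_g=b_g=0$, and we call $g$ Boolean, or both are unit vectors. In the latter case they are equal or orthogonal, by Lemma 6(4).

For non-Boolean $g$ put $W_g=\operatorname{span}(a_g,b_g)$. Any two of these spaces are equal or orthogonal, as the following three cases show.

- If $\langle a_g,a_h\rangle\ne\langle b_g,b_h\rangle$, then Lemma 6(1) and its adjoint give $W_g=W=W_h$.
- If the two inner products are equal and nonzero, then $a_g\parallel a_h$ and $b_g\parallel b_h$ by Lemma 6(2). So $W_g=W_h$.
- If both are zero, taking norms in Lemma 6(3) gives $|\langle b_g,a_h\rangle|=|\langle a_g,b_h\rangle|$. If this number is zero, then $W_g\perp W_h$. Otherwise $b_g\parallel a_h$ and $a_g\parallel b_h$, so $W_g=W_h$.

Let $C$ be the set of distinct spaces $W_g$, and give the Boolean faces arbitrary colours and sides. Declare the one-dimensional colours commutative. Their non-Boolean faces have $a_f=b_f$, so they are of tensor type.

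Declare the two-dimensional colours planar. For such a colour $c$, choose $g$ with $W_g=c$, and put $(\varepsilon_c,\varepsilon_c')=(a_g,b_g)$. Let $W_f=c$. By Lemma 6(2), $a_f$ is a unimodular multiple of one of these two vectors. Since $b_f\perp a_f$, the vector $b_f$ is a unimodular multiple of the other. This defines the side of $f$ and the parameters $\gamma_f,\delta_f$ as in (2).

Finally, if $|C|\ge2$, the first of the three cases cannot occur. For free faces $g,h$ of the same colour and side, this means $\bar\gamma_g\gamma_h=\bar\delta_g\delta_h$. Hence $\gamma_g/\delta_g=\gamma_h/\delta_h$, which is (1). ∎

## 6. Conclusion

**Proof of the Main Theorem.** By Proposition 1, $\odot_D$ is positive and satisfies (N). Together with Theorems A and B, this shows that (d) implies (c) and (a). Clearly (a) implies (b).

Assume (b) or (c). By Lemma 3, $\odot$ satisfies (H). By Propositions 7 and 1, it has the same matrix $G$ as some $\odot_D$. The product $\odot_D$ is positive, so it also satisfies (H). Lemma 5 now gives $\odot=\odot_D$, and also gives the last assertion of the theorem. ∎

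**Proof of the Corollary.** With one colour, $X$ is the tensor product or the free product of the pointed spaces, and the $\lambda_i^f$ are the lifts of [GHU].

Let $m=2$. If one face is Boolean, or both faces have the same colour, then $G$ is the matrix of a one-colour datum. Otherwise each face is of tensor or free type, and the two colours differ. By (2), $G$ then has no nonzero entries between different faces and does not depend on the phases. This gives exactly four products: tensor–tensor, tensor–free, free–tensor and free–free. None comes from one colour, since two non-Boolean faces of the same colour produce a nonzero entry of $G$ between them.

The opposite of a positive product is positive, and its matrix arises by interchanging the labels $1$ and $2$. The four matrices are invariant under this operation, so the four products are symmetric.

We thus have four distinct positive symmetric two-faced products that are not among those of [GHU]. By the result of [GV] recalled in Section 1.2, they are exactly the four exceptional products. The Main Theorem gives Schoenberg correspondence for them. ∎

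**Remark 1 (new non-symmetric families).** For $m\ge3$, take a left and a right free face of one planar colour $c$, and a non-Boolean face of a second colour. By (2) and the last assertion of the theorem, the number $\theta_{c,\mathrm{left}}\theta_{c,\mathrm{right}}\in\mathbb T$ is an invariant of the product, and the product is non-symmetric when this number is not $1$. This gives a continuum of non-symmetric independences with Schoenberg correspondence that do not arise from the construction of [GHU].

**Remark 2 (the normalisation is needed).** Condition (N) cannot be dropped from (a). For a positive product $\odot$ and $r>1$, consider the rescaled universal product
$$\varphi_1\odot_r\varphi_2=r^{-1}\big((r\varphi_1)\odot(r\varphi_2)\big),$$
as in [MS]. It satisfies (O). By (6), its exponential is $r^{-1}\exp_\star(r\psi)$, which is a state for every conditionally positive $\psi$. So Schoenberg correspondence holds for $\odot_r$; the other implication follows by differentiating at $t=0$. But $\odot_r$ violates (N), and is therefore not positive.
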